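\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Aa}{\boldsymbol a}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Sp}{\operatorname{sp}}
\newcommand{\dist}{\operatorname{dist}}
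\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1. #2\par\noindent}

\title[Optimal eigenvalue asymptotics for random elliptic operators]{Optimal eigenvalue asymptotics for random elliptic operators: multiplicities and boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet eigenvalues of a divergence-form operator whose random coefficients oscillate on a small scale $\e$, in dimension $d\ge2$. Near a homogenized eigenvalue of any multiplicity, they behave as the eigenvalues of a finite matrix, which is the sum of a deterministic term of order $\e$ and an asymptotically Gaussian term of order $\e^{d/2}$. The leading part of the first term is identified as a boundary integral. For the second, we prove a pathwise description with rate $\e^{1/2}$ and, for short-range correlations and a non-degenerate limit, a central limit theorem with rate $\e$ in Wasserstein distance. Both rates are optimal. In an isotropic ball, the first multiple eigenvalue splits according to GOE statistics.
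\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge2$, let $U\subset\R^d$ be a bounded $C^{1,1}$ domain, and let $\Aa$ be a stationary random field of symmetric matrices with
\begin{equation}\label{eq:ell}
\nu\Id\le\Aa\le\Id
\end{equation}
for a constant $\nu>0$. We work in the Gaussian model of Section~\ref{sec:as}. Write $\lambda_\e^1\le\lambda_\e^2\le\dots$ and $\bar\lambda^1\le\bar\lambda^2\le\dots$ for the Dirichlet eigenvalues in $U$ of
\[L:=-\nabla\cdot\Aa(\tfrac\cdot\e)\nabla\qquad\text{and}\qquad\bar L:=-\nabla\cdot\bar\Aa\nabla,\]
and $g_\e^k$ for orthonormal eigenfunctions of $L$. The homogenized matrix is given by $\bar\Aa e_\alpha=\E[\Aa\Psi_\alpha]$, where $\Psi_\alpha:=e_\alpha+\nabla\varphi_\alpha$ and $\nabla\varphi_\alpha$ is the centered, stationary, square-integrable gradient such that $\nabla\cdot\Aa\Psi_\alpha=0$. We set
\[\e_*:=\e\quad\text{if $d\ge3$},\qquad\e_*:=\e\log^{1/2}(2+\tfrac1\e)\quad\text{if $d=2$}.\]

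Our starting point is the work of Duerinckx~\cite{D}, who proved that $\lambda_\e^k-\bar\lambda^k=O(\e_*)$ and described the fluctuations of $\lambda_\e^k$ when $\bar\lambda^k$ is simple. They have size $\e^{d/2}$, they are asymptotically Gaussian, and they are pathwise close to an integral of the homogenization commutator
\[\Xi^\circ_{\alpha\beta}:=e_\beta\cdot(\Aa-\bar\Aa)\Psi_\alpha\]
of~\cite{DGO}. The relative error obtained there is $\e_*^{1/2}$, both pathwise and in law. We improve on this in three ways.
\begin{enumerate}[(i)]
\item We remove the simplicity assumption. A multiple eigenvalue splits like the spectrum of a Gaussian matrix with a deterministic shift. In particular, limit laws need not be Gaussian, as was pointed out for Anderson Hamiltonians in~\cite[Remark~1.5]{BFK}.
\smallskip
\item We find the optimal rates. For short-range correlations and a non-degenerate limit, the rate in the central limit theorem is $\e$, whereas the pathwise rate is $\e^{1/2}$. Eigenvalues converge at rate $\e$. There is no logarithm in these estimates, even for $d=2$, and we prove matching lower bounds.
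\smallskip
\item We compute the deterministic correction of order $\e$, which is comparable to the fluctuations if $d=2$ and dominates them if $d\ge3$. For $d=2$, and for $d=3$ with H\"older continuous coefficients, this gives the limit law of every eigenvalue with an explicit centering.
\end{enumerate}
For $d\ge4$ we do not expand the deterministic shift down to the order $\e^{d/2}$. The approximation in (i) still holds, but if the first-order correction is itself degenerate and no symmetry is available, we do not prove that the law converges along the whole family $\e\downarrow0$.

In periodic media, first-order corrections to eigenvalues are studied in~\cite{MV,Prange,Zhuge} under geometric conditions on the domain. In random media, Bella, Fischer, Josien, and Raithel~\cite{BFJR1,BFJR2} obtained the nearly optimal decay of half-space boundary layers, and Wang and Xu~\cite{WX1,WX2} proved regularity and error estimates for source problems on domains. We know of no earlier identification of the first-order correction in the random case.

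Item (i) has a consequence for spectral statistics. In a ball filled with an isotropic medium, the rescaled gaps between $\lambda^2_\e,\dots,\lambda_\e^{d+1}$ converge to those of a $d\times d$ GOE matrix. This is an effect of symmetry at the bottom of the spectrum, and it says nothing about the conjectured GOE statistics in the bulk. For GOE limits of Schr\"odinger operators on long boxes, see~\cite{VV}.

Several ingredients of the proofs are borrowed. We combine Malliavin calculus with annealed regularity as in~\cite{DO,D}. The reduction to a matrix is a smoothed form of the effective Hamiltonian of des Cloizeaux~\cite{dC}. The gluing of half-space solutions is inspired by~\cite{GVM,AKMP}. The normal approximation uses Stein kernels~\cite{NP,LNP}, estimated in the spirit of~\cite{Chatterjee,Vidotto}. The gain from $\e^{1/2}$ to $\e$ comes from Lemma~\ref{lem:weak}: although the two-scale expansion error is only of order $\e^{1/2}$ in energy, its averaged correlation with a large class of stationary fields is $O(\e)$.

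Section~\ref{sec:res} contains the statements, Section~\ref{sec:tools} lists the results that we quote, and Section~\ref{sec:proofs} contains the proofs.

\subsection*{Notation}
\begin{enumerate}[$\bullet$]
\item Implicit constants may depend on $d,\nu,U$, on the bounds in Section~\ref{sec:as}, on the exponents in the estimate, and on the index and spectral gap of the homogenized eigenvalues under study. They do not depend on $\e\in(0,1]$. The letter $\eta$ is an arbitrarily small positive exponent. Repeated indices are summed.
\item We set $[F]_{r;\e}(x):=(\fint_{B_\e(x)}|F|^r)^{1/r}$, with a supremum if $r=\infty$, and $[F]_r:=[F]_{r;1}$. Fields defined on $U$ are extended by zero.
\item For a random variable, $Z=O(A)$ means $\|Z\|_{\Ld^q(\Omega)}\lesssim A$ for all $q<\infty$. For a random field,
\[F=O_{p,r}(A)\quad\text{means}\quad\|[F]_{r;\e}\|_{\Ld^p(\R^d;\Ld^q(\Omega))}\lesssim A\quad\text{for all $q<\infty$},\]
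and $O_p:=O_{p,2}$. H\"older's inequality applies to both indices. If $F=O_{p,p}(A)$, then $\|F\|_{\Ld^p}=O(A)$.
\item The vector of increasingly ordered eigenvalues of a symmetric matrix $A$ is $\Sp(A)$. It is a Lipschitz function of $A$. The \emph{inner} unit normal to $\partial U$ is $n$.
\end{enumerate}

\section{Main results}\label{sec:res}

\subsection{Assumptions}\label{sec:as}
As in~\cite{D}, we take $\Aa=a_0(G)$, where $a_0\in C^2_b(\R^\kappa)^{d\times d}$ has symmetric values satisfying~\eqref{eq:ell}, and where $G$ is the convolution of an $\R^\kappa$-valued white noise with a kernel $\Cc_0$ such that
\begin{equation}\label{eq:int}
\int_{\R^d}[\Cc_0]_\infty<\infty.
\end{equation}
The covariance $\Cc_{ij}(y):=\E[G_i(y)G_j(0)]$ then satisfies $\int[\Cc]_\infty<\infty$. We measure its tail by
\[\omega(\e):=\e+\int_{\R^d}\min(1,\e|y|)\,[\Cc]_\infty(y)\,dy.\]
We always have $\omega(\e)\to0$, and $\omega(\e)\simeq\e$ in the short-range case $\int|y|[\Cc]_\infty(y)\,dy<\infty$. For one refinement, and only where stated, we assume that
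\begin{equation}\label{eq:hol}
|\Cc(y)-\Cc(0)|\lesssim|y|^{\alpha_0}\quad\text{for some $\alpha_0>0$}.
\end{equation}

Fix an eigenvalue $\bar\lambda=\bar\lambda^k=\dots=\bar\lambda^{k+m-1}$ of multiplicity $m\ge1$. Let $V$ be its eigenspace, let $\Pi$ be the orthogonal projection onto $V$, and set
\[\Lambda_\e:=(\lambda_\e^k-\bar\lambda,\dots,\lambda_\e^{k+m-1}-\bar\lambda).\]
By choosing an orthonormal basis, we identify a quadratic form $g\mapsto A[g]$ on $V$ with a symmetric $m\times m$ matrix $A$.

\subsection{Convergence rate and first-order correction}
For a unit vector $n$, let $\varphi_n:=n_\alpha\varphi_\alpha$ and $\sigma_n:=n_\alpha\sigma_\alpha$, where $\sigma$ is the flux corrector recalled in~\eqref{eq:sigma}. The half-space problem
\[\nabla\cdot\Aa\nabla\vartheta_n=0\quad\text{in $\Hh_n:=\{y\cdot n>0\}$},\qquad\vartheta_n=\varphi_n\quad\text{on $\partial\Hh_n$},\]
has a unique solution whose gradient is stationary in the directions orthogonal to $n$ and has finite energy per unit area (see the proof of Lemma~\ref{lem:soft}). We define
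\begin{align*}
b_1(n)&:=\int_0^\infty\E[\nabla\vartheta_n\cdot\Aa\nabla\vartheta_n](tn)\,dt,\\
b_2(n)&:=\lim_{R\uparrow\infty}\E\Big[\nabla\varphi_n(0)\cdot\Big(\sigma_n(0)-\fint_{B_R}\sigma_n\Big)n\Big],
\end{align*}
where the limit exists by Lemma~\ref{lem:ext}, and
\[\Bc[g]:=\int_{\partial U}\big(b_1(n)+b_2(n)\big)|\nabla g|^2,\qquad g\in V.\]

\begin{theor}\label{th:conv}
There are deterministic symmetric matrices $\Bc_\e$ such that
\begin{equation}\label{eq:rate}
\Lambda_\e=\e\Sp(\Bc_\e)+O(\e^{\frac d2}),\qquad|\Bc_\e|\lesssim1,\qquad\lim_{\e\downarrow0}\Bc_\e=\Bc.
\end{equation}
In particular, $\Lambda_\e=O(\e)$. For $k\le j<k+m$,
\begin{equation}\label{eq:eigf}
\begin{gathered}
\|g_\e^j-\Pi g_\e^j\|_{\Ld^2(U)}=O(\e_*),\\
\|\nabla g_\e^j-\Psi_\alpha(\tfrac\cdot\e)\partial_\alpha\Pi g_\e^j\|_{\Ld^2(U)}=O(\e^{\frac12}).
\end{gathered}
\end{equation}
If~\eqref{eq:hol} holds, then for all $\eta>0$,
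\begin{equation}\label{eq:Brate}
|\Bc_\e-\Bc|\lesssim\e^{\frac45-\eta}\quad\text{if $d=3$},\qquad|\Bc_\e-\Bc|\lesssim\e^{1-\eta}\quad\text{if $d\ge4$}.
\end{equation}
\end{theor}

\subsection{Eigenvalue fluctuations}
Let $\mathcal L$ be the Ornstein--Uhlenbeck operator of $G$, let $X^i_{\alpha\beta}:=\Psi_\alpha\cdot\partial_ia_0(G)\Psi_\beta$, and set
\[K_{\alpha\beta\alpha'\beta'}(y):=\Cc_{ij}(y)\,\E\big[X^i_{\alpha\beta}(y)\,(1+\mathcal L)^{-1}X^j_{\alpha'\beta'}(0)\big],\qquad\Qc:=\int_{\R^d}K.\]
The tensor $\Qc$ is the effective covariance of the commutator~\cite{DO,DFG}. We define the random matrix
\[I_\e[g]:=\int_U\Xi^\circ_{\alpha\beta}(\tfrac\cdot\e)\,\partial_\alpha g\,\partial_\beta g,\]
and we let $\Nc$ be the centered Gaussian symmetric matrix with
\begin{equation}\label{eq:N}
\E\big[\Nc[g]\,\Nc[g']\big]=\int_U(\nabla g\otimes\nabla g):\Qc\,(\nabla g'\otimes\nabla g').
\end{equation}
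We call $\Nc$ non-degenerate if the covariance matrix of $(\Nc_{ij})_{i\le j}$ is invertible. Under this assumption, constants may depend on the norm of the inverse.

\begin{theor}\label{th:fluct}
The following hold with the matrices $\Bc_\e$ of Theorem~\ref{th:conv}.
\begin{enumerate}[(i)]
\item \emph{Pathwise structure:}
\begin{equation}\label{eq:path}
\e^{-\frac d2}\big(\Lambda_\e-\Sp(\e\Bc_\e+I_\e)\big)=O(\e^{\frac12}).
\end{equation}
\item \emph{Central limit theorem:} If $\Nc$ is non-degenerate, then in the $2$-Wasserstein distance,
\begin{equation}\label{eq:clt}
W_2\Big(\e^{-\frac d2}\Lambda_\e\,;\,\Sp(\e^{1-\frac d2}\Bc_\e+\Nc)\Big)\lesssim\omega(\e).
\end{equation}
Without this assumption, the bound holds with $\omega(\e)^{1/2}$ on the right.
\item \emph{Normal approximation:} If $\Nc$ is non-degenerate and $\e$ is small, then~\eqref{eq:clt} holds with $\e^{d/2}$ on the right once $\Nc$ is replaced by a suitable centered Gaussian matrix $\Nc_\e$. The covariances of $\Nc_\e$ and $\Nc$ differ by $O(\omega(\e))$.
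\end{enumerate}
If $m=1$, one may replace $\e\Bc_\e$ by $\E[\lambda_\e^k]-\bar\lambda$ throughout. The statements also hold jointly for finitely many distinct homogenized eigenvalues, the joint covariance being given by~\eqref{eq:N}.
\end{theor}

Thus, for a simple eigenvalue with positive limiting variance and short-range correlations,
\[W_2\big(\e^{-\frac d2}(\lambda_\e^k-\E[\lambda_\e^k])\,;\,\Nc\big)\lesssim\e.\]

\begin{rem}\label{rem:nondeg}
If $\kappa=1$, every symmetric matrix $h$ satisfies
\begin{equation}\label{eq:Qlow}
h:\Qc h\ge\Big(\int_{\R^d}\Cc\Big)\,\E[h:X]^2.
\end{equation}
Indeed, the difference is the integral of the product of two positive definite kernels, namely $\Cc$ and the covariance of $(1+\mathcal L)^{-1/2}(h:X)$. So $\Nc$ is non-degenerate if $m=1$, $\int\Cc>0$, and $a_0'$ is positive definite.
\end{rem}

\begin{cor}\label{cor:laws}
The following convergences hold in law as $\e\downarrow0$.
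\begin{enumerate}[(i)]
\item If $d=2$, then $\e^{-1}\Lambda_\e\to\Sp(\Bc+\Nc)$.
\item Let $d=3$, assume~\eqref{eq:hol}, and let $V_1,\dots,V_l$ be the eigenspaces of $\Bc$, ordered by increasing eigenvalue. Then
\[\e^{-\frac32}\big(\Lambda_\e-\e\Sp(\Bc)\big)\to\big(\Sp(\Nc|_{V_1}),\dots,\Sp(\Nc|_{V_l})\big).\]
\item If $d\ge3$ and the $i$th eigenvalue of $\Bc$ is simple, with unit eigenvector $g$, then $\e^{-d/2}(\lambda_\e^{k+i-1}-\E[\lambda_\e^{k+i-1}])\to\Nc[g]$.
\item Let $d\ge2$ and $\kappa=1$, let $U$ be a ball, let $a_0$ be scalar with $a_0'>0$, and let $\Cc$ be radial with $\int\Cc>0$. Then $\e^{-d/2}(\lambda_\e^{j+1}-\lambda_\e^j)_{2\le j\le d}$ converges to a positive multiple of the vector of eigenvalue gaps of a $d\times d$ GOE matrix.
\end{enumerate}
\end{cor}

\subsection{Optimality}
The lower bounds hold for every $d\ge2$ and every $U$.

\begin{prop}\label{prop:opt}\
\begin{enumerate}[(i)]
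\item If $\kappa=1$ and $\Aa$ is scalar and not deterministic, then $\Bc$ is positive definite. Hence $\Lambda_\e=O(\e)$ cannot be improved.
\item There is a model with $\Cc_0\in C_c^\infty$ such that, for $k=1$ and small $\e$, the left-hand side of~\eqref{eq:path} has $\Ld^2(\Omega)$ norm $\gtrsim\e^{1/2}$.
\item There is a family of models with $\Cc_0\in C^\infty_c$, indexed by $\ell\ge\ell_0$, with fixed $a_0$ and a uniform bound in~\eqref{eq:int}, with the following property. For $k=1$ and $\e\le1/\ell$, the limit $\Nc$ is non-degenerate and the left-hand side of~\eqref{eq:clt} is $\gtrsim\ell\e\simeq\omega(\e)$, uniformly in $\ell$.
\end{enumerate}
\end{prop}

Taking $\ell=1/\e$ in (iii) shows that no rate of convergence to $\Nc$ can depend on the correlations through~\eqref{eq:int} alone. The Wasserstein rate in~\cite{D} should therefore be read with an additional decay assumption, such as that of~\cite[Theorem~1(iii)]{DO}.

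\section{Main tools}\label{sec:tools}
From now on, unless we say that we work \emph{at unit scale}, the fields $G,\Aa,\Psi,X,\Xi^\circ$ are evaluated at $x/\e$, and $\varphi,\sigma$ stand for $\e\varphi(\frac\cdot\e),\e\sigma(\frac\cdot\e)$. We write $\Aa':=\partial a_0(G)$ and $\Cc_\e:=\e^{-d}\Cc(\frac\cdot\e)$. Note that $F=O_{p,1}(A)$ implies $\Cc_\e*F=O_{p,\infty}(A)$.

Fix a radial probability density $\rho\in C^\infty_c(B_{1/2})$. A potential $\psi$ of a centered stationary gradient is normalized by $\int\rho\psi=0$ if $d=2$. If $d\ge3$, it is chosen stationary and centered, which is possible for all potentials below. In both cases $\E[\psi]=0$.

\subsection{Tools from quantitative homogenization}
The flux corrector $\sigma_\alpha$ is a skew-symmetric matrix field with centered stationary gradient. It solves $-\triangle\sigma_{\alpha\beta\gamma}=\partial_\beta(\Aa\Psi_\alpha)_\gamma-\partial_\gamma(\Aa\Psi_\alpha)_\beta$ and satisfies
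\begin{equation}\label{eq:sigma}
\nabla\cdot\sigma_\alpha=\Aa\Psi_\alpha-\bar\Aa e_\alpha,\qquad\text{where }(\nabla\cdot\sigma_\alpha)_\beta:=\partial_\gamma\sigma_{\alpha\beta\gamma}.
\end{equation}

\begin{theor}[Correctors; \cite{AKM,GNO1,GNO2}]\label{th:cor}
We have $(\nabla\varphi,\nabla\sigma)=O_\infty(1)$, and $(\varphi,\sigma)=O_\infty(\e_*)$ on any fixed bounded set.
\end{theor}

De Giorgi's local bound and the Sobolev inequality improve the last estimate to $\varphi=O_{\infty,\infty}(\e_*)$ and $\sigma=O_{\infty,r}(\e_*)$ for some $r>2$. Since $U$ is $C^{1,1}$, every $g\in V$ belongs to $W^{2,p}(U)$ for all $p<\infty$. Therefore
\begin{equation}\label{eq:prod}
(|\varphi|+|\sigma|)\,|\nabla^2g|=O_p(\e_*)\qquad\text{for all $p<\infty$}.
\end{equation}

\begin{theor}[Annealed regularity; {\cite[Theorem~6.1]{DO}, \cite[Theorem~3.3]{D}}; see also \cite{WX2}]\label{th:CZ}
Let $\mathcal O$ be $\R^d$ or a bounded $C^{1,1}$ domain. Let $v$ solve $-\nabla\cdot\Aa\nabla v=\nabla\cdot F$ in $\mathcal O$, with finite energy and zero boundary values. Then for $1<p<\infty$ and $1<q<q'<\infty$,
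\[\|[\nabla v]_{2;\e}\|_{\Ld^p(\R^d;\Ld^q(\Omega))}\lesssim_{\mathcal O}\|[F]_{2;\e}\|_{\Ld^p(\R^d;\Ld^{q'}(\Omega))}.\]
In particular, $F=O_p(A)$ implies $\nabla v=O_p(A)$.
\end{theor}

The next result is needed only for~\eqref{eq:Brate}. Under~\eqref{eq:hol}, a local H\"older norm of $\Aa$ has Gaussian tails, as required in the references.

\begin{theor}[Pointwise estimates; {\cite[Theorem~1]{BFJR1}, \cite[Section~2.3]{BFJR2}}]\label{th:BL}
Let $d\ge3$, assume~\eqref{eq:hol}, and work at unit scale.
\begin{enumerate}[(i)]
\item In each half-space $\Hh$, there is a unique $\Aa$-harmonic $\vartheta^\Hh=(\vartheta^\Hh_\alpha)_\alpha$ with boundary values $\varphi$ such that $\fint_{B_R\cap\Hh}|\nabla\vartheta^\Hh|^2\to0$ as $R\uparrow\infty$. It satisfies
\[\nabla\vartheta^\Hh(x)=O\big((1+\dist(x,\partial\Hh))^{-\frac d2+\eta}\big).\]
\item For each $x$, there is a random variable $Z_x=O(1)$ such that $|\nabla v(x)|\le Z_x\,r^{-1}\sup_{B_r(x)}|v|$ whenever $v$ is $\Aa$-harmonic in $B_r(x)$.
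\end{enumerate}
\end{theor}

\subsection{Tools from Malliavin calculus}
We refer to~\cite{NP} and~\cite[Section~4]{DO}. For a functional $Z$ of the rescaled field $G$, we write its derivative in a direction $\zeta$ as $D_\zeta Z=\int\zeta\cdot DZ$. With this normalization, the Gaussian Poincar\'e inequality and~\eqref{eq:int} give
\begin{equation}\label{eq:poinc}
DZ=O_{2,1}(A)\quad\Longrightarrow\quad Z-\E[Z]=O(\e^{\frac d2}A).
\end{equation}
Let $G'$ be an independent copy of $G$. A superscript $s\in[0,1]$ means that $G$ is replaced by $G^s:=sG+\sqrt{1-s^2}\,G'$. Mehler's formula reads $(1+\mathcal L)^{-1}Z=\int_0^1\E[Z^s|G]\,ds$. For a vector $Z=(Z_i)_i$, set $\hat Z:=\e^{-d/2}(Z-\E[Z])$. Gaussian integration by parts gives, for smooth Lipschitz $\phi$,
\begin{equation}\label{eq:stein}
\E[\hat Z_i\phi(\hat Z)]=\E[\Tc_{ij}\partial_j\phi(\hat Z)],\qquad\Tc_{ij}:=\int_0^1\!\!\int_{\R^d}DZ_j\cdot\Cc_\e*(DZ_i)^s\,ds.
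\end{equation}
In particular, $\E[\Tc]$ is the covariance of $\hat Z$. The pair $(G,G')$ satisfies the assumptions of Section~\ref{sec:as}, and both $\Aa$ and $\Aa^s$ are functions of it. All our estimates therefore apply on the doubled probability space, uniformly in $s$.

\begin{lem}[after \cite{LNP}]\label{lem:W2}
If $N$ is a centered Gaussian vector with invertible covariance $\Sigma$, then $W_2(\hat Z;N)\le\|(\Tc-\Sigma)\Sigma^{-1/2}\|_{\Ld^2(\Omega)}$, with the Frobenius norm on matrices.
\end{lem}

\begin{proof}
Take $N$ independent of $(G,G')$ and set $Z_t:=\sqrt t\hat Z+\sqrt{1-t}N$. For a vector-valued test function $\phi$, by~\eqref{eq:stein} and integration by parts in $N$,
\[\E[\dot Z_t\cdot\phi(Z_t)]=\tfrac12\E[(\Tc-\Sigma)_{ij}\partial_j\phi_i(Z_t)]=\tfrac1{2\sqrt{1-t}}\E[\phi(Z_t)\cdot(\Tc-\Sigma)\Sigma^{-1}N].\]
This bounds the velocity $\E[\dot Z_t|Z_t]$ in $\Ld^2(\Omega)$. The time integral of this norm dominates $W_2$ by the Benamou--Brenier formula.
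\end{proof}

\section{Proof of main results}\label{sec:proofs}
After some preliminaries, we reduce the problem to a random matrix in Section~\ref{sec:matrix}. Its mean is studied in Section~\ref{sec:mean} and its fluctuations in Section~\ref{sec:fluct}. The lower bounds come last. Unless specified, $p$ is any exponent in $(1,\infty)$.

\subsection{Preliminary estimates}
We call a stationary field $Y$ \emph{regular} if $Y=O_\infty(1)$ and if, for every random field $F=O_2(A)$,
\[\int F(x)\,DY(x)\,dx=O_{2,1}(A).\]
The left-hand side is a field in the variable of the derivative $D$. By~\eqref{eq:poinc}, a regular field satisfies, for deterministic $f$,
\begin{equation}\label{eq:white}
\int f\,(Y-\E[Y])=O(\e^{\frac d2}\|f\|_{\Ld^2}).
\end{equation}

\begin{lem}\label{lem:reg}
If $Y,Y',Y''$ are regular, then so are:
\begin{enumerate}[(i)]
\item $b(G)Y$, for $b\in C^1_b$;
\item the centered stationary gradient $\nabla\psi$ that solves $-\nabla\cdot\Aa\nabla\psi=\nabla\cdot Y$, or the same equation with $\Id$ in place of $\Aa$;
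\item $Y\,\Cc_\e*(Y'Y'')$, understood componentwise.
\end{enumerate}
In particular, $\Psi$, $\Aa\Psi$, $\Aa'\Psi$, and $\nabla\sigma$ are regular.
\end{lem}

\begin{proof}
Let $F=O_2(A)$. Item (i) follows from
\[\int F\,D(b(G)Y)=FY\partial b(G)+\int Fb(G)\,DY.\]

For (ii), apply Theorem~\ref{th:CZ} with $p=q$ to the datum $Y\mathbf 1_{B_R}$. Average the solution over simultaneous translations of $x$ and $G$ by vectors in $B_R$, and take a weak limit as $R\uparrow\infty$. This gives a stationary gradient solution with bounded $q$th moments of local averages. It differs from $\nabla\psi$ by a combination of the $\Psi_\alpha$ with bounded coefficients, so $\nabla\psi=O_\infty(1)$. Next, let $-\nabla\cdot\Aa\nabla v=\nabla\cdot F$ in $\R^d$, so that $\nabla v=O_2(A)$. Differentiating the equation for $\psi$, as in~\cite{DO}, and testing with $v$ gives
\begin{equation}\label{eq:dual}
\int F\cdot D\nabla\psi=\int\nabla v\cdot DY+\nabla v\cdot\Aa'\nabla\psi=O_{2,1}(A).
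\end{equation}

For (iii), we have $Z:=\Cc_\e*(Y'Y'')=O_{\infty,\infty}(1)$ and $\tilde F:=\Cc_\e(-\cdot)*(FY)=O_{2,\infty}(A)$. It remains to write
\[\int F\,D(ZY)=\int FZ\,DY+\int\tilde F\,(Y'DY''+Y''DY').\qedhere\]
\end{proof}

Truncating the corrector near $\partial U$ would cost a logarithm when $d=2$. We instead extend its boundary values by the classical averaging at a variable scale. With $\delta:=\dist(\cdot,\partial U)$, set
\[\psi^\flat(x):=\int\psi(x+\delta(x)y)\,\rho(y)\,dy,\qquad x\in U.\]

\begin{lem}\label{lem:ext}
Let $Y$ and $\nabla\psi$ be regular, with $\E[\nabla\psi]=0$. Then $\psi-\psi^\flat\in H^1_0(U)$, and for $x\in U$,
\begin{equation}\label{eq:flat}
[\nabla\psi^\flat]_{2;\e}(x)=O\big((1+\tfrac{\delta(x)}\e)^{-\frac d2}\big),\qquad\text{hence}\qquad\nabla\psi^\flat=O_p(\e^{\frac1p}).
\end{equation}
Moreover, $\psi(x)$ and $\psi^\flat(x)$ have $\Ld^2(\Omega)$ norms $\lesssim\e_*$, and in $U$,
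\begin{equation}\label{eq:pair}
\begin{gathered}
\E[Y\psi]=\e\langle Y,\psi\rangle+O(\e^2),\qquad|\E[Y\psi^\flat]|\lesssim\e,\\
|\E[Y\nabla\psi^\flat]|\lesssim(1+\tfrac\delta\e)^{-d}.
\end{gathered}
\end{equation}
Here $\langle Y,\psi\rangle:=\lim_{R\uparrow\infty}\E[Y(0)(\psi(0)-\fint_{B_R}\psi)]$ is computed at unit scale, and $|\langle Y,\psi\rangle|\lesssim1$.
\end{lem}

\begin{proof}
For $|y|\le\frac12$, the map $x\mapsto x+\delta(x)y$ is uniformly bi-Lipschitz and fixes $\partial U$. So $\psi^\flat\in H^1(U)$ has the same trace as $\psi$, and
\begin{equation}\label{eq:gradflat}
\nabla\psi^\flat(x)=\int(\Id+\nabla\delta(x)\otimes y)\,\nabla\psi(x+\delta(x)y)\,\rho(y)\,dy.
\end{equation}
For $\delta(x)\le2\e$, a change of variables gives~\eqref{eq:flat}. Otherwise we use~\eqref{eq:white}, since~\eqref{eq:gradflat} tests $\nabla\psi$ against a kernel of $\Ld^2$ norm $\lesssim\delta(x)^{-d/2}$. The $O_p$ bound follows because $pd/2>1$.

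At unit scale, write $\E[Y(0)\nabla\psi(y)]=\int e^{i\xi\cdot y}\mu(d\xi)$. By~\eqref{eq:white}, the spectral measures of $Y-\E[Y]$ and $\nabla\psi$ have bounded densities. They also have bounded mass. By the Cauchy--Schwarz inequality, $|\mu|$ has both properties, so $\int|\xi|^{-1}d|\mu|\lesssim1$ as $d\ge2$. We have
\[\E[Y(0)(\psi(0)-\psi(y))]=\int(1-e^{i\xi\cdot y})\,\frac{\xi\cdot\mu(d\xi)}{i|\xi|^2}.\]
Averaging in $y$ shows that $\langle Y,\psi\rangle=\int\frac{\xi\cdot\mu(d\xi)}{i|\xi|^2}$ and, after rescaling, that $|\E[Y(\psi-\psi^\flat)]|\lesssim\e$. The error in the first formula of~\eqref{eq:pair} vanishes if $d\ge3$. If $d=2$, it is at most $\e\int|\hat\rho(\xi/\e)||\xi|^{-1}d|\mu|\lesssim\e^2$. By~\eqref{eq:gradflat},
\[|\E[Y\nabla\psi^\flat]|\lesssim\int(|\hat\rho|+|\nabla\hat\rho|)(\delta\xi/\e)\,d|\mu|\lesssim(1+\delta/\e)^{-d}.\]
Finally, let $\mu_0$ be the spectral measure of $\nabla\psi$. On bounded sets, $\E[|\psi(x)|^2]\lesssim\e^2\int|\xi|^{-2}d\mu_0$ if $d\ge3$, and the same holds with $\min(\e^{-2},|\xi|^{-2})$ in place of $|\xi|^{-2}$ if $d=2$. Both bounds are $\lesssim\e_*^2$.
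\end{proof}

The same change of variables shows that $\varphi^\flat=O_{\infty,\infty}(\e_*)$ and that~\eqref{eq:prod} holds for $\varphi^\flat,\sigma^\flat$.

Let $R_z:=(L-z)^{-1}$, where either $z=0$ or $z$ lies in a fixed bounded subset of $\mathbb C\setminus\R$. \emph{In the second case, all implicit constants may contain a power of $|\operatorname{Im}z|^{-1}$.} Pairings of complex functions are bilinear.

\begin{lem}\label{lem:res}
If $F,f=O_p(A)$, then $v:=R_z(\nabla\cdot F+f)$ satisfies $v,\nabla v=O_p(A)$.
\end{lem}

\begin{proof}
In $U$ we have $f=\partial_1\int_0^{\operatorname{diam}U}f(\cdot-te_1)\,dt$, so we may absorb $f$ into $F$. Integration along lines also shows that $\nabla v=O_p(A)$ implies $v=O_p(A)$ for $v\in H^1_0(U)$. The case $z=0$ is thus Theorem~\ref{th:CZ}. In general, fix an integer $N>d/4$ and write
\[R_z=\sum_{j=0}^{2N+1}z^jL^{-j-1}+z^{2N+2}L^{-1}\big(L^{-N}R_zL^{-N}\big)L^{-1}.\]
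By Nash's heat kernel bound, $L^{-N}$ maps $\Ld^1$ to $\Ld^2$ and $\Ld^2$ to $\Ld^\infty$, with deterministic bounds. The operator in parentheses therefore maps $\Ld^1(U)$ to $\Ld^\infty(U)$, and so it preserves $O_p(A)$. All other factors are covered by the case $z=0$.
\end{proof}

For a normalized $g\in V$, let $\Theta$ be the $\Aa$-harmonic function in $U$ with boundary values $\varphi\cdot\nabla g=\varphi_\alpha\partial_\alpha g$, and set
\[\tilde g:=g+\varphi\cdot\nabla g-\Theta\in H^1_0(U),\qquad u_z:=(\bar\lambda-z)R_zg,\qquad\Ec_z:=\nabla u_z-\Psi_\alpha\partial_\alpha g.\]

\begin{lem}\label{lem:2s}
We have $\nabla\Theta,\Ec_z=O_p(\e^{1/p})$, and
\[\|\tilde g-g\|_{\Ld^2(U)}+\|u_z-\tilde g\|_{H^1(U)}=O(\e_*).\]
\end{lem}

\begin{proof}
We first treat the $O_p$ bounds.

\step1{Gradient estimates.}
Theorem~\ref{th:CZ}, applied to $\varphi^\flat\cdot\nabla g-\Theta\in H^1_0(U)$, and~\eqref{eq:flat} give $\Theta,\nabla\Theta=O_p(\e^{1/p})$. Define
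\begin{equation}\label{eq:j}
\begin{gathered}
j:=\bar\Aa\nabla g+\nabla\cdot(\sigma_\alpha\partial_\alpha g)=\Aa\Psi_\alpha\partial_\alpha g+\sigma_\alpha\nabla\partial_\alpha g,\\
r:=(\Aa\varphi_\alpha-\sigma_\alpha)\nabla\partial_\alpha g.
\end{gathered}
\end{equation}
By skew-symmetry of $\sigma_\alpha$ and by~\eqref{eq:prod},
\begin{equation}\label{eq:flux}
-\nabla\cdot j=\bar Lg,\qquad\Aa\nabla\tilde g=j+r-\Aa\nabla\Theta,\qquad r=O_p(\e_*).
\end{equation}
Hence $L\tilde g=\bar Lg-\nabla\cdot r$, which yields
\begin{equation}\label{eq:w}
u_z-\tilde g=R_z\big(\nabla\cdot r+z(\tilde g-g)\big).
\end{equation}
Lemma~\ref{lem:res} now gives the bound on $\Ec_z=\nabla(u_z-\tilde g)+\varphi_\alpha\nabla\partial_\alpha g-\nabla\Theta$.

\step2{$\Ld^2$ estimates.}
By~\eqref{eq:w} and the energy estimate, it suffices to prove $\|\Theta\|_{\Ld^2}=O(\e_*)$. Let $v:=L^{-1}1$ and $\bar v:=\bar L^{-1}1$. The computation of Step~1 applies to $\bar v$ in place of $g$, and gives $\nabla v=\Psi_\alpha\partial_\alpha\bar v+O_2(\e^{1/2})$. In particular, $\|\nabla v\|_{\Ld^2(\{\delta<\e\})}=O(\e^{1/2})$.

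Set $f:=(1-\delta/\e)_+(\varphi\cdot\nabla g)^2$, so that $\int_Uf=O(\e\e_*^2)$ and $\|\nabla f\|_{\Ld^2}=O(\e^{-1/2}\e_*^2)$. Let $\Theta_2$ be $\Aa$-harmonic with the same boundary values as $f$. Since $\Theta^2$ is a subsolution with these boundary values,
\[\int_U\Theta^2\le\int_U\Theta_2=\int_Uf-\int_U\nabla v\cdot\Aa\nabla f=O(\e_*^2).\qedhere\]
\end{proof}

\subsection{Reduction to a random matrix}\label{sec:matrix}
Choose $f_0\in C^\infty_c((0,\infty))$ equal to $1$ near $\bar\lambda$, with no other eigenvalue of $\bar L$ in its support. Set $f_1(t):=(t-\bar\lambda)f_0(t)$, and choose $f_2\in C^\infty(\R)$ with $f_2(t)=t^{-1/2}$ for $t\ge\frac12$. We define the symmetric matrices
\begin{gather*}
S[g]:=\int_Ug\,f_0(L)g,\qquad H[g]:=\int_Ug\,f_1(L)g,\\
M:=f_2(S)Hf_2(S),\qquad\Bc_\e:=\e^{-1}\E[M].
\end{gather*}
The matrices $S,H,M$ are smooth functions of $\Aa$, and they are deterministically bounded. The Helffer--Sj\"ostrand formula~\cite[Section~2.2]{Davies} provides complex measures $\mu_{f_i}$, carried by a bounded subset of $\mathbb C\setminus\R$, such that for $i=0,1$ and all $N$,
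\[f_i(t)=\int(t-z)^{-1}d\mu_{f_i}(z)\quad(t\in\R),\qquad\int|\operatorname{Im}z|^{-N}d|\mu_{f_i}|<\infty.\]
The measure $d\pi:=-(\bar\lambda-z)^{-2}d\mu_{f_1}$ has total integral $f_1'(\bar\lambda)=1$.

\begin{lem}\label{lem:M}
We have $M=O(\e)$ and $DM=O_{p,1}(1)$, and $\Lambda_\e=\Sp(M)+O(\e^N)$ for every $N$. The estimates~\eqref{eq:eigf} hold. For normalized $g\in V$,
\begin{equation}\label{eq:EM}
\E\big[M[g]\big]=\E\int_U\nabla\Theta\cdot\Aa\nabla\Theta+\e\int_{\partial U}b_2(n)|\nabla g|^2+O(\e^{2-\eta}).
\end{equation}
Finally, with $h:=\mathbf 1_U\nabla g\otimes\nabla g$,
\begin{equation}\label{eq:DM}
DM[g]=h:X+J_1+J_2+O_{2,1}(\e),
\end{equation}
where
\[J_1:=2\int\partial_\alpha g\,\Psi_\alpha\cdot\Aa'\Ec_z\,d\pi(z),\qquad J_2:=\int\Ec_z\cdot\Aa'\Ec_z\,d\pi(z)\]
satisfy $J_1,J_2=O_{2,1}(\e^{1/2})$ and $J_2=O_{1,1}(\e)$.
\end{lem}

\begin{proof}
We study $S$ and $H$ first, and relate them to the spectrum at the end.

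\step1{Expansion of $S$ and $H$.}
Let $A_z(u,v):=\int_U(\nabla u\cdot\Aa\nabla v-zuv)$, so that $A_z(u_z,v)=(\bar\lambda-z)\int_Ugv$ for $v\in H^1_0(U)$. By Lemma~\ref{lem:2s},
\begin{align*}
(\bar\lambda-z)^2\int_Ug\,R_zg=A_z(u_z,u_z)&=2A_z(u_z,\tilde g)-A_z(\tilde g,\tilde g)+O(\e_*^2)\\
&=(\bar\lambda-z)\big(1-\|\tilde g-g\|_{\Ld^2}^2\big)-A_{\bar\lambda}(\tilde g,\tilde g)+O(\e_*^2).
\end{align*}
Dividing by $(\bar\lambda-z)^2$ and integrating against $\mu_{f_0}$ and $\mu_{f_1}$, we get
\begin{equation}\label{eq:SH}
S=\Id+O(\e_*^2),\qquad H[g]=A_{\bar\lambda}(\tilde g,\tilde g)+O(\e_*^2).
\end{equation}

\step2{The mean of $H$.}
By~\eqref{eq:flux},
\[\bar\lambda\int_U\tilde g^2=2\bar\lambda\int_Ug\tilde g-\bar\lambda+O(\e_*^2)=2\int_Uj\cdot\nabla\tilde g-\int_U\nabla g\cdot\bar\Aa\nabla g+O(\e_*^2).\]
Completing the square, and using $\Aa\nabla\tilde g-j=r-\Aa\nabla\Theta$, we find
\[H[g]=\int_U(r-\Aa\nabla\Theta)\cdot\Aa^{-1}(r-\Aa\nabla\Theta)+\int_U\big(\nabla g\cdot\bar\Aa\nabla g-j\cdot\Aa^{-1}j\big)+O(\e_*^2).\]
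We have $\int r\cdot\nabla\Theta=O(\e_*\e^{1/p})$ for every $p>1$. So the first integral equals $\int\nabla\Theta\cdot\Aa\nabla\Theta+O(\e^{2-\eta})$. For the second, we use~\eqref{eq:j}, the identity $\E[\Psi_\alpha\cdot\Aa\Psi_\beta]=\bar\Aa_{\alpha\beta}$, and~\eqref{eq:pair}. Its expectation is
\[-2\e\,\langle\partial_l\varphi_\beta,\sigma_{\alpha l\gamma}\rangle\int_U\partial_\beta g\,\partial_\alpha\partial_\gamma g+O(\e_*^2).\]
Now
\[2\partial_\beta g\,\partial_\alpha\partial_\gamma g=\partial_\gamma(\partial_\alpha g\partial_\beta g)+\partial_\alpha(\partial_\beta g\partial_\gamma g)-\partial_\beta(\partial_\alpha g\partial_\gamma g).\]
As $\nabla g$ is parallel to the inner normal on $\partial U$, the integral of this expression is $-\int_{\partial U}n_\alpha n_\beta n_\gamma|\nabla g|^2$. This proves~\eqref{eq:EM} with $H$ in place of $M$. In particular, $\E[H]=O(\e)$.

\step3{Derivatives.}
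Since $D\int_Ug\,R_zg=-\nabla R_zg\cdot\Aa'\nabla R_zg$, we have
\begin{equation}\label{eq:DH}
DH[g]=\int\nabla u_z\cdot\Aa'\nabla u_z\,d\pi(z)=h:X+J_1+J_2.
\end{equation}
The first equality also holds for $S$, with $\mu_{f_0}$ in place of $\mu_{f_1}$. Lemma~\ref{lem:2s} gives the bounds on $J_1,J_2$, as well as $DS,DH=O_{p,1}(1)$. By~\eqref{eq:poinc} and Step~2, $H=O(\e)$. Together with~\eqref{eq:SH} and the chain rule, this yields $M=H+O(\e\e_*^2)$ and $DM=DH+O_{p,1}(\e)$. All assertions on $M$ and $DM$ follow.

\step4{Eigenvalues and eigenfunctions.}
Let $\Pi_l$ be the projection onto the first $l$ eigenfunctions of $\bar L$. The energy estimate gives $\|(\Id-\Pi_l)(L^{-1}-\bar L^{-1})\|\lesssim(\bar\lambda^{l+1})^{-1/2}$ in operator norm. Lemma~\ref{lem:2s} with $z=0$ gives $\|(L^{-1}-\bar L^{-1})\Pi_l\|=O(\e_*)$ for fixed $l$. By Markov's inequality, $\|L^{-1}-\bar L^{-1}\|$ exceeds a given positive constant with probability $\lesssim\e^N$, for every $N$.

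By the min-max principle and~\eqref{eq:SH}, the following thus holds outside an event of probability $\lesssim\e^N$: the operator $f_0(L)$ is the orthogonal projection onto the span of $g_\e^k,\dots,g_\e^{k+m-1}$, and $S\ge\frac12$. Then $f_0(L)S^{-1/2}$ is an isometry from $V$ onto this span, and it conjugates $M$ to $L-\bar\lambda$. Hence $\Lambda_\e=\Sp(M)$.

Under the same conditions, $g_\e^j=f_0(L)g$ for some random $g\in V$ with $\|g\|^2_{\Ld^2}\le2$. Apply Lemma~\ref{lem:2s} to a basis of $V$ in the formula $f_0(L)g=\int(\bar\lambda-z)^{-1}u_z\,d\mu_{f_0}$. This gives~\eqref{eq:eigf} with $g$ in place of $\Pi g_\e^j$. These two elements of $V$ then differ by $O(\e_*)$, so~\eqref{eq:eigf} follows. The exceptional event is negligible, because all quantities involved are $O(1)$.
\end{proof}

\subsection{The first-order correction}\label{sec:mean}
By~\eqref{eq:EM}, it remains to compute
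\[\mathcal W_\e:=\e^{-1}\E\int_U\nabla\Theta\cdot\Aa\nabla\Theta.\]

\begin{lem}\label{lem:soft}
We have $\mathcal W_\e\to\int_{\partial U}b_1(n)|\nabla g|^2$.
\end{lem}

\begin{proof}
Let $\tau_y$ denote the action on random variables of the unit-scale translation $G\mapsto G(\cdot+y)$.

\step1{The half-space problem.}
We work at unit scale. Let $\mathcal H_n$ be the space of $w\in H^1_{\rm loc}(\R^d;\Ld^2(\Omega))$ that vanish outside $\Hh_n$, satisfy $w(y+y')=\tau_{y'}w(y)$ for $y'\perp n$, and have $\int_0^\infty\E[|\nabla w(tn)|^2]\,dt<\infty$. By Hardy's inequality in $t$, this is a Hilbert space in which the fields compactly supported in $0<t<\infty$ are dense.

Define $\varphi_n^\flat$ using $\delta(y)=y\cdot n$. As in~\eqref{eq:flat}, $\E[|\nabla\varphi_n^\flat(tn)|^2]\lesssim(1+t)^{-d}$, which is integrable. The Lax--Milgram lemma gives a unique $\vartheta_n\in\varphi_n^\flat+\mathcal H_n$ with $\int_0^\infty\E[\nabla w\cdot\Aa\nabla\vartheta_n]\,dt=0$ for all $w\in\mathcal H_n$. By density, this condition is equivalent to $\nabla\cdot\Aa\nabla\vartheta_n=0$ in $\Hh_n$. It also gives
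\begin{equation}\label{eq:b1}
b_1(n)=\int_0^\infty\E[\nabla\varphi_n^\flat\cdot\Aa\nabla\vartheta_n](tn)\,dt.
\end{equation}

\step2{Blow-up at the boundary.}
For a field $F$ on $U$, set $F^\sharp(\xi,y):=\tau_{-\xi/\e}F(\xi+\e y)$ for $\xi\in\partial U$. By Fubini's theorem,
\begin{equation}\label{eq:zoom}
\int_{\partial U}\int_{B_R}\E[|F^\sharp|^2]\lesssim R^{d-1}\e^{-1}\E\int_U|F|^2.
\end{equation}
Write $n=n(\xi)$. For $y\in\Hh_n$, we have $\e^{-1}\delta(\xi+\e y)\to y\cdot n$ and $\nabla\delta(\xi+\e y)\to n$. From~\eqref{eq:gradflat} and the continuity of translations in $\Ld^2(\Omega)$, we deduce
\begin{equation}\label{eq:strong}
\big(\nabla(\varphi^\flat\cdot\nabla g)\big)^\sharp\to\partial_ng(\xi)\,\mathbf 1_{\Hh_n}\nabla\varphi_n^\flat\qquad\text{in $\Ld^2(\partial U\times B_R\times\Omega)$}.
\end{equation}
Here the term $\varphi_\alpha^\flat\nabla\partial_\alpha g=O_2(\e_*)$ disappears by~\eqref{eq:zoom}.

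Let $W_\e:=\e^{-1}(\varphi^\flat\cdot\nabla g-\Theta)^\sharp$. By~\eqref{eq:zoom} and Poincar\'e's inequality, a subsequence converges weakly in $\Ld^2(\partial U\times\Omega;H^1(B_R))$, for all $R$, to some $W$ that vanishes outside $\Hh_n$. For $\xi,\xi'\in\partial U$ and $y':=(\xi'-\xi)/\e$,
\[W_\e(\xi',y)=\tau_{-y'}W_\e(\xi,y+y').\]
In a graph chart of $\partial U$, let $\xi'$ be obtained by translating the coordinates of $\xi$ by $\e$ times a fixed vector. This does not change the weak limit, and $y'$ tends to the corresponding tangent vector. Hence $W(\xi,\cdot)$ is tangentially stationary for almost every $\xi$. The factor $R^{d-1}$ in~\eqref{eq:zoom} then shows that $W(\xi,\cdot)\in\mathcal H_n$. Passing to the limit in the equation for $\Theta$ and using the uniqueness in Step~1, we obtain, along the whole family,
\begin{equation}\label{eq:weakcv}
(\nabla\Theta)^\sharp\rightharpoonup\partial_ng(\xi)\,\mathbf 1_{\Hh_n}\nabla\vartheta_n.
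\end{equation}

\step3{Convergence of the energy.}
As $\Theta$ is $\Aa$-harmonic, $\mathcal W_\e=\e^{-1}\E\int_U\nabla(\varphi^\flat\cdot\nabla g)\cdot\Aa\nabla\Theta$. Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[0,1]$. By~\eqref{eq:flat}, inserting the weight $\chi(\frac\delta{\e T})$ changes this expression by $O(T^{(1-d)/2})+o(1)$.

Let $\zeta_\xi(y)$ be the product of $\chi(y\cdot n/T)$ with a fixed smooth, radial, compactly supported probability density in the variable tangent to $\partial U$ at $\xi$. Uniformly in $x\in U$,
\[\chi\big(\tfrac{\delta(x)}{\e T}\big)=\e^{1-d}\int_{\partial U}\zeta_\xi\big(\tfrac{x-\xi}\e\big)\,d\xi+o(1).\]
By~\eqref{eq:strong} and~\eqref{eq:weakcv}, the weighted expression converges to
\[\int_{\partial U}|\nabla g|^2\int_0^\infty\chi(t/T)\,\E[\nabla\varphi_n^\flat\cdot\Aa\nabla\vartheta_n](tn)\,dt.\]
We conclude by letting $T\uparrow\infty$ and using~\eqref{eq:b1}.
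\end{proof}

\begin{lem}\label{lem:hard}
Let $d\ge3$, assume~\eqref{eq:hol}, and set $s:=\frac12\min(d,4)$. Then
\[\Big|\mathcal W_\e-\int_{\partial U}b_1(n)|\nabla g|^2\Big|\lesssim\e^{\frac{2s-1}{s+1}-\eta}.\]
\end{lem}

\begin{proof}
We work at unit scale, and we may assume that $\e$ is small. By uniqueness, $\vartheta^\Hh$ is tangentially stationary and $\vartheta_n=n\cdot\vartheta^{\Hh_n}$. As $s>1$, Theorem~\ref{th:BL}(i) shows that $\vartheta^\Hh$ has a limit along each normal line, and that this limit does not depend on the line. It is thus invariant under tangential translations. Since $G$ is mixing, it is a deterministic vector $c(n)$, which depends only on the inner normal $n$ of $\Hh$. We have $|c(n)|\lesssim1$ and
\begin{equation}\label{eq:tail}
\vartheta^\Hh(x)-c(n)=O\big((1+\dist(x,\partial\Hh))^{1-s+\eta}\big).
\end{equation}
Local Schauder estimates have constants that are polynomial in the H\"older norm of $\Aa$. So the suprema of $|\varphi|,|\nabla\varphi|,|\vartheta^\Hh|,|\nabla\vartheta^\Hh|$ on a unit ball are $O(1)$. By a union bound, their suprema on a ball of radius $R\ge1$ are $O(R^\eta)$.

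\step1{Comparison of two half-spaces.}
Let $\Hh,\Hh'$ have normals $n,n'$ and boundary points $\xi,\xi'$. Assume that $1\le r\le1/\theta$ and
\[|n-n'|\le\theta,\qquad|\xi-\xi'|\le r,\qquad|(\xi-\xi')\cdot n|\le\theta r.\]
We claim that
\begin{equation}\label{eq:comp}
\sup_{\Hh\cap\Hh'\cap B_r(\xi)}|\vartheta^\Hh-\vartheta^{\Hh'}|=O(r\theta^{1-\eta}).
\end{equation}
Set $R:=10/\theta$ and $f(y):=\theta(r+|y-\xi|)$. By dilating and moving a fixed smooth domain, choose $\mathcal O$ with $\Hh\cap B_R(\xi)\subset\mathcal O\subset\Hh\cap B_{2R}(\xi)$. Choose $\mathcal O'$ likewise for $\Hh',\xi'$. Let $v,v'\ge0$ be $\Aa$-harmonic in $\mathcal O,\mathcal O'$ with boundary values $f$.

Consider $y\in\partial(\mathcal O\cap\mathcal O')$. Either $f(y)\ge1$, or $y$ lies on one of the two hyperplanes and within distance $2f(y)$ of the other. Each of $\vartheta^\Hh,\vartheta^{\Hh'}$ equals $\varphi$ on its own hyperplane. In both cases, therefore, $|\vartheta^\Hh-\vartheta^{\Hh'}|(y)\le Zf(y)$ with $Z=O(R^\eta)$ independent of $y$. The maximum principle gives
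\[|\vartheta^\Hh-\vartheta^{\Hh'}|\le Z(v+v')\qquad\text{in $\mathcal O\cap\mathcal O'$}.\]
Our assumptions on $G$ are invariant under rotations, so Theorem~\ref{th:CZ} applies uniformly to $\mathcal O/R$. It yields $\|[\nabla(v-f)]_2\|_{\Ld^p(\R^d;\Ld^q(\Omega))}\lesssim\theta R^{d/p}$. By Poincar\'e's inequality, for $p\ge2$, the quadratic mean of $v$ on $\Hh\cap B_{4r}(\xi)$ is $O(r\theta R^{d/p})$. De Giorgi's bound for $(v-5r\theta)_+$ gives the same estimate for the supremum of $v$ on $\Hh\cap B_{2r}(\xi)$. We argue in the same way for $v'$ and take $p$ large, which proves~\eqref{eq:comp}.

Combining~\eqref{eq:tail} with~\eqref{eq:comp} for $\xi=\xi'$ and $r=\theta^{-1/s}$, we also get
\begin{equation}\label{eq:cn}
|c(n)-c(n')|\lesssim|n-n'|^{1-\frac1s-\eta}.
\end{equation}

\step2{Gluing.}
Set $U_\e:=U/\e$, $\ t(x):=\dist(x,\partial U_\e)$, $\ P:=(\nabla g)(\e\cdot)$, and $T:=\e^{-1/(s+1)}$. At unit scale, $\Theta$ is $\Aa$-harmonic in $U_\e$ with boundary values $\varphi\cdot P$. For $x\in U_\e$, let $\Hh_x$ be the tangent half-space at a nearest boundary point, with normal $n_x$. Define
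\[\vartheta^x:=\vartheta^{\Hh_x}\quad\text{if $t(x)\le T$},\qquad\vartheta^x:=c(n_x)\quad\text{if $t(x)>T$}.\]
Let $\{\chi_i\}$ be a Whitney partition of unity of $U_\e$: the supports have bounded overlap, $\chi_i$ is supported in $B_{t(x_i)/4}(x_i)$, and $|\nabla\chi_i|\lesssim1/t(x_i)$. We set
\[\hat\Theta:=\sum_i\chi_i\,P\cdot\vartheta^{x_i}.\]
Write $\lessapprox$ for inequalities up to a factor $C_\eta(\e\min(t,1))^{-\eta}$, or $C_\eta\e^{-\eta}$ after integration. For $x$ in the support of $\chi_i$ and $t=t(x)$, we claim that
\begin{equation}\label{eq:Delta}
\|(\vartheta^{x_i}-\vartheta^x)(x)\|_{\Ld^2(\Omega)}+t\,\|\nabla(\vartheta^{x_i}-\vartheta^x)(x)\|_{\Ld^2(\Omega)}\lessapprox\Delta(t),
\end{equation}
where $\Delta(t):=\e t(1+t)$ for $t\le T$ and $\Delta(t):=(\e t)^{1-1/s}$ for $t>T$. The gradient does not act on the superscript $x$.

Indeed, the two boundary points are at distance $\lesssim t$, and the curvature of $\partial U_\e$ is $\lesssim\e$. If both heights are at most $T$, we use~\eqref{eq:comp} with $\theta\simeq\e t$ and $r\simeq1+t$, and then Theorem~\ref{th:BL}(ii). If both exceed $T$, we use~\eqref{eq:cn}. Otherwise $t\simeq T$ and $\Delta(t)\simeq T^{1-s}$, and we use~\eqref{eq:tail}, \eqref{eq:cn}, and Theorem~\ref{th:BL}(i).

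Let $\mathfrak e:=\Delta(t)/t+|\nabla P|$. As $\sum_i\nabla\chi_i=0$, we deduce from~\eqref{eq:Delta} that
\begin{equation}\label{eq:glue}
\Big\|\nabla\hat\Theta-\sum_i\chi_iP_\alpha\nabla\vartheta^{x_i}_\alpha\Big\|_{\Ld^2(\Omega)}+\|\nabla\hat\Theta-P_\alpha\nabla\vartheta_\alpha^x\|_{\Ld^2(\Omega)}\lessapprox\mathfrak e\qquad\text{at $x$}.
\end{equation}
Using $\nabla^2g\in\Ld^p(U)$ for all $p<\infty$, and $\e=T^{-s-1}\le T^{1-2s}$, we compute
\begin{multline}\label{eq:ints}
\e^{d-1}\int_{U_\e}\big(\mathfrak e^2+\mathbf 1_{t\le T}(1+t)^{-s}\mathfrak e\big)\\
\lessapprox\e+\e^2T^3+\frac{(\e T)^{2-2/s}}T+\e T^{2-s}\lesssim T^{1-2s}.
\end{multline}
The bound is unchanged if small powers of $1/\min(t,1)$ are inserted in the integral.

\step3{Comparison of energies.}
We have $\|(\hat\Theta-\varphi\cdot P)(x)\|_{\Ld^2(\Omega)}\lesssim t(x)$, so $w:=\hat\Theta-\Theta\in H^1_0(U_\e)$. Since $\Theta$ is $\Aa$-harmonic,
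\[\int\nabla\hat\Theta\cdot\Aa\nabla\hat\Theta-\int\nabla\Theta\cdot\Aa\nabla\Theta=\int\nabla w\cdot\Aa\nabla w=\int\nabla w\cdot\Aa\nabla\hat\Theta.\]
Each $\vartheta^{x_i}$ is $\Aa$-harmonic near the support of $\chi_i$, hence
\[\int\nabla w\cdot\Aa\sum_i\chi_iP_\alpha\nabla\vartheta^{x_i}_\alpha=-\int w\sum_i\nabla(\chi_iP_\alpha)\cdot\Aa\nabla\vartheta_\alpha^{x_i}.\]
By~\eqref{eq:Delta} and Theorem~\ref{th:BL}(i), the last sum has $\Ld^2(\Omega)$ norm $\lessapprox\mathfrak e/t$. Hardy's inequality, \eqref{eq:glue}, and~\eqref{eq:ints} thus give $\e^{d-1}\E\int|\nabla w|^2\lessapprox T^{1-2s}$. Expanding the energy of $\hat\Theta$ with~\eqref{eq:glue} and~\eqref{eq:ints}, we arrive at
\[\Big|\mathcal W_\e-\e^{d-1}\int_{\{t\le T\}}P_\alpha P_\beta\,\E[\nabla\vartheta^x_\alpha\cdot\Aa\nabla\vartheta^x_\beta](x)\,dx\Big|\lessapprox T^{1-2s}.\]
In normal coordinates $x=\xi+tn$, the Jacobian is $1+O(\e t)$, and $P(x)=\partial_ng(\e\xi)\,n+O((\e t)^{1-\eta})$. The expectation is $O((1+t)^{-2s+\eta})$. We may therefore freeze the Jacobian and $P$ at $t=0$, and extend the integral to all $t>0$, at a cost $\lessapprox\e+T^{1-2s}$. The resulting integral is $\int_{\partial U}b_1(n)|\nabla g|^2$.
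\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Lemma~\ref{lem:M} and~\eqref{eq:poinc} give $M=\e\Bc_\e+O(\e^{d/2})$ and $|\Bc_\e|\lesssim1$, hence the first two assertions in~\eqref{eq:rate}. The same lemma gives~\eqref{eq:eigf}. The convergence of $\Bc_\e$ and the rates~\eqref{eq:Brate} follow from~\eqref{eq:EM} and Lemmas~\ref{lem:soft} and~\ref{lem:hard}.
\end{proof}

\subsection{Eigenvalue fluctuations}\label{sec:fluct}
The Cauchy--Schwarz inequality would give only $\e^{1/2}$ in the following estimate.

\begin{lem}\label{lem:weak}
Let $Y$ be a regular vector field, and let $f$ be deterministic with $\|f\|_{W^{1,p}(U)}\lesssim1$ for all $p<\infty$. Then
\[\Big|\E\int_Uf\,Y\cdot\Ec_z\Big|\lesssim\e.\]
\end{lem}

\begin{proof}
Let $\nabla\psi$ be as in Lemma~\ref{lem:reg}(ii). The field $Y+\Aa\nabla\psi$ is regular and divergence-free. The construction of the flux corrector therefore gives
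\[Y=\bar Y+\nabla\cdot\varsigma-\Aa\nabla\psi,\]
where $\bar Y$ is constant, $\varsigma$ is skew-symmetric, and $\nabla\varsigma$ is regular and centered. We treat the three terms in turn. The last two are orthogonal to $\Psi_\alpha$ in $\Ld^2(\Omega)$, so for them we may replace $\Ec_z$ by $\nabla u_z$.

\step1{The case $Y=\nabla\cdot\varsigma$.}
The field $\nabla\cdot(f\varsigma)$ is divergence-free and $u_z\in H^1_0(U)$. Hence
\[\int_Uf(\nabla\cdot\varsigma)\cdot\nabla u_z=-\int_U(\varsigma\nabla f)\cdot(\Psi_\alpha\partial_\alpha g+\Ec_z).\]
The term with $\Psi_\alpha$ has expectation $O(\e)$ by~\eqref{eq:pair}. The other has expectation $O(\e_*\e^{1/2})$.

\step2{The case $Y=\Aa\nabla\psi$.}
Let $w:=\psi-\psi^\flat\in H^1_0(U)$, so that $f\nabla\psi=\nabla(fw)+f\nabla\psi^\flat-w\nabla f$. As $Lu_z=\bar\lambda g+z(u_z-g)$,
\begin{multline*}
\int_Uf\nabla\psi\cdot\Aa\nabla u_z=\int_Ufw\big(\bar\lambda g+z(u_z-g)\big)\\
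+\int_U(f\nabla\psi^\flat-w\nabla f)\cdot\Aa(\Psi_\alpha\partial_\alpha g+\Ec_z).
\end{multline*}
Since $\E[w]=0$, the first integral on the right has expectation $O(\e_*^2)$. In the second, the term with $\Psi_\alpha$ has expectation $O(\e)$, by~\eqref{eq:pair} and $\int_U(1+\delta/\e)^{-d}\lesssim\e$. The term with $\Ec_z$ pairs two fields of norm $\lesssim\e^{1/2}$ in $\Ld^2(U\times\Omega)$.

\step3{The case $Y=\bar Y$.}
Let $\bar v:=(\bar L-z)^{-1}(\bar Y\cdot\nabla f)$, which is bounded in $W^{2,p}(U)$ for all $p<\infty$. Using $\E[\Psi_\alpha]=e_\alpha$ and the equations for $u_z$ and $g$, we get
\[\E\int_Uf\,\bar Y\cdot\Ec_z=-\E\int_U(u_z-g)(\bar L-z)\bar v=\E\int_U\nabla\bar v\cdot(\Aa-\bar\Aa)\nabla u_z.\]
Since $(\Aa-\bar\Aa)e_\alpha=\nabla\cdot\sigma_\alpha-\Aa\nabla\varphi_\alpha$, Steps~1 and~2 apply with $f=\partial_\alpha\bar v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fluct}]
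By Lemma~\ref{lem:M} and the Lipschitz continuity of $\Sp$, it suffices to compare $M-\E[M]$ with $I_\e$ and with $\e^{d/2}\Nc$. The same lemma gives $\E[\lambda_\e^k]-\bar\lambda=\e\Bc_\e+O(\e^N)$ if $m=1$. By polarization, it is enough to estimate the quantities $M[g]$.

\step1{Pathwise estimate.}
Let $\nabla v_\alpha\in\Ld^2(\R^d)$ solve $-\nabla\cdot\Aa\nabla v_\alpha=\nabla\cdot(h_{\alpha\beta}(\Aa-\bar\Aa)e_\beta)$ in $\R^d$. As in~\eqref{eq:dual},
\begin{equation}\label{eq:DI}
DI_\e[g]=(h_{\alpha\beta}e_\beta+\nabla v_\alpha)\cdot\Aa'\Psi_\alpha.
\end{equation}
Although $h$ jumps across $\partial U$, the products $h(\varphi-\varphi^\flat)$ and $h(\sigma-\sigma^\flat)$ belong to $H^1(\R^d)$. We write
\[h_{\alpha\beta}(\Aa-\bar\Aa)e_\beta=\nabla\cdot\big(h_{\alpha\beta}(\sigma_\beta-\sigma_\beta^\flat)\big)-\Aa\nabla\big(h_{\alpha\beta}(\varphi_\beta-\varphi_\beta^\flat)\big)+F_\alpha,\]
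where $|F_\alpha|\lesssim|\nabla\varphi^\flat|+|\nabla\sigma^\flat|+O_2(\e_*)$. The first term on the right is divergence-free. Hence
\begin{equation}\label{eq:v}
-\nabla\cdot\Aa\nabla\big(v_\alpha-h_{\alpha\beta}(\varphi_\beta-\varphi_\beta^\flat)\big)=\nabla\cdot F_\alpha.
\end{equation}
Theorem~\ref{th:CZ} and~\eqref{eq:flat} give $\nabla v_\alpha=h_{\alpha\beta}\nabla\varphi_\beta+O_2(\e^{1/2})$, so that $DI_\e[g]=h:X+O_{2,1}(\e^{1/2})$. Since $\E[I_\e]=0$, we deduce from~\eqref{eq:DM} and~\eqref{eq:poinc} that $M-\E[M]-I_\e=O(\e^{(d+1)/2})$. This proves~(i).

\step2{Convergence of the covariance.}
Let $g'$ be a second normalized eigenfunction, possibly for another homogenized eigenvalue, with associated objects $M',h',J_1',J_2'$. We claim that
\begin{multline}\label{eq:cov}
\e^{-d}\operatorname{Cov}\big[M[g];M'[g']\big]\\
=\iint h(x+\e y):K(y)h'(x)\,dx\,dy+O\big((\e\omega(\e))^{\frac12}\big).
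\end{multline}
By~\eqref{eq:stein}, the left-hand side is $\int_0^1\E\int DM[g]\cdot\Cc_\e*(DM'[g'])^s\,ds$. We insert~\eqref{eq:DM} for both factors. By Mehler's formula, the pairing of $h:X$ with $h':X$ is the integral in~\eqref{eq:cov}. Since $X=O_{\infty,1}(1)$, the bounds of Lemma~\ref{lem:M} show that all other pairings are $O(\e)$, except for
\begin{equation}\label{eq:cross}
\E\int_UJ_1\cdot\Cc_\e*(h':X^s)
\end{equation}
and its counterpart with $g,g'$ interchanged. As $(G,G^s)$ is exchangeable, it suffices to treat~\eqref{eq:cross}.

We first move $h'$ out of the convolution. It is bounded, and it is $\frac12$-H\"older continuous in $U$. So the supremum of $|h'(x'-\e y')-h'(x')|$ over $x'\in U\cap B_\e(x)$ and $y'\in B_1(y)$ has $\Ld^2(dx)$ norm $\lesssim\min(1,\e(1+|y|))^{1/2}$. Integrating against $[\Cc]_\infty(y)\,dy$ and using the Cauchy--Schwarz inequality, we find
\[\Cc_\e*(h':X^s)=h':(\Cc_\e*X^s)+O_{2,\infty}(\omega(\e)^{\frac12})\qquad\text{in $U$}.\]
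The remainder contributes $O((\e\omega(\e))^{1/2})$ to~\eqref{eq:cross}. The main part contributes
\[2\int\Big(\E\int_U\partial_\alpha g\,h'_{\beta\gamma}\,Y_{\alpha\beta\gamma}\cdot\Ec_z\Big)d\pi(z),\qquad Y_{\alpha\beta\gamma}:=(\Cc_\e*X^s_{\beta\gamma})_i\,\partial_ia_0(G)\Psi_\alpha.\]
By Lemma~\ref{lem:reg}, $Y_{\alpha\beta\gamma}$ is regular on the doubled probability space, uniformly in $s$. So this contribution is $O(\e)$ by Lemma~\ref{lem:weak}, and~\eqref{eq:cov} follows.

By stationarity and Theorem~\ref{th:cor}, $[K]_1\lesssim[\Cc]_\infty$. Moreover, $h$ has bounded variation, so $\|h(\cdot+y)-h\|_{\Ld^1}\lesssim\min(1,|y|)$. Thus the right-hand side of~\eqref{eq:cov} equals $\int h:\Qc h'+O(\omega(\e))$.

\step3{Concentration of the Stein kernel.}
Let $Z$ be the vector of upper triangular entries of the matrices $M$ under consideration, and let $\Tc$ be given by~\eqref{eq:stein}. We claim that
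\begin{equation}\label{eq:conc}
\Tc-\E[\Tc]=O(\e^{\frac d2}).
\end{equation}
Let $\zeta$ be a random direction with $\zeta=O_{p,\infty}(1)$ for all $p$. We have $D_\zeta u_z=R_z\nabla\cdot((\zeta\cdot\Aa')\nabla u_z)$, so $\nabla D_\zeta u_z=O_p(1)$ by Lemma~\ref{lem:res}. Differentiating~\eqref{eq:DH} gives
\[D_\zeta DH[g]=\int\Big(2\nabla D_\zeta u_z\cdot\Aa'\nabla u_z+\nabla u_z\cdot(\partial^2a_0(G)\zeta)\nabla u_z\Big)d\pi(z)=O_{2,1}(1).\]
The same bound holds for $S$, and $D_\zeta S,D_\zeta H=O(1)$. By the chain rule, $D_\zeta DZ=O_{2,1}(1)$.

Now fix $s$, and take $\zeta:=\Cc_\e*(DZ_i)^s$ and $\zeta':=\Cc_\e*DZ_j$. Both are $O_{p,\infty}(1)$. By the symmetry of second derivatives, the derivative of $\int DZ_j\cdot\Cc_\e*(DZ_i)^s$ with respect to $(G,G')$ is a bounded linear combination of $D_\zeta DZ_j$, evaluated at $G$, and $D_{\zeta'}DZ_i$, evaluated at $G^s$. It is therefore $O_{2,1}(1)$, and~\eqref{eq:poinc} gives~\eqref{eq:conc}.

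\step4{Conclusion.}
Let $\Sigma$ be the covariance of the corresponding entries of $\Nc$. Steps~2 and~3 give $\Tc-\Sigma=O(\omega(\e))$. If $\Sigma$ is invertible, Lemma~\ref{lem:W2} yields~\eqref{eq:clt}. Applied with $\E[\Tc]$ in place of $\Sigma$, it yields~(iii). In the general case, add to both vectors an independent Gaussian vector of covariance $\omega(\e)\Id$. This moves each law by $O(\omega(\e)^{1/2})$ in $W_2$, and it adds $\omega(\e)\Id$ to both $\Tc$ and $\Sigma$. Lemma~\ref{lem:W2} then gives the bound $\omega(\e)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:laws}]
Item (i) follows from Theorem~\ref{th:fluct}(ii) and $\Bc_\e\to\Bc$. For (ii), we have $\e^{-1/2}(\Bc_\e-\Bc)\to0$ by~\eqref{eq:Brate}. By first-order perturbation theory, $\Sp(t\Bc+A)-t\Sp(\Bc)\to(\Sp(A|_{V_i}))_i$ as $t\uparrow\infty$, for every symmetric $A$. We conclude by Theorem~\ref{th:fluct}(ii).

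In (iii), the $i$th eigenvalue of $\Bc_\e$ is uniformly isolated for small $\e$, with a unit eigenvector $\hat g_\e\to g$. Hence
\[\Sp(M)_i=\e\Sp(\Bc_\e)_i+(M-\E[M])[\hat g_\e]+O(\e^{d-1}),\]
and $\e^{d-1}=o(\e^{d/2})$.

In (iv), center $U$ at the origin. The matrix $\bar\Aa$ is scalar, and $\bar\lambda^2$ has multiplicity $d$, with eigenfunctions $\bar g_i=x_i\phi(|x|)$. Composing $G$ with an orthogonal map preserves its law and conjugates $M$ by that map. So $\Bc_\e$ is scalar, and the law of $\Nc$ is invariant under orthogonal conjugation. By Schur's lemma, the traceless part of $\Nc$ is, in law, a multiple of the traceless part of a GOE matrix. Since $\E[X]$ is a positive multiple of $\Id$, \eqref{eq:Qlow} bounds $\E[\Nc_{12}^2]$ below by a positive multiple of $\int_U(\nabla\bar g_1\cdot\nabla\bar g_2)^2$. This integral is positive, because $\nabla\bar g_1\cdot\nabla\bar g_2$ is a nonzero multiple of $x_1x_2$ on $\partial U$. As scalar matrices do not affect gaps, Theorem~\ref{th:fluct}(ii) gives the claim.
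\end{proof}

\subsection{Optimality}
\begin{proof}[Proof of Proposition~\ref{prop:opt}]
In Steps~2 and~3, $\kappa=1$ and the medium is scalar and isotropic. So $\bar\Aa$ is scalar, and $g$ is the first eigenfunction of the Dirichlet Laplacian. By Hopf's lemma, $|\nabla g|\gtrsim1$ on $\partial U$.

\step1{Proof of (i).}
As $\kappa=1$, the field $G(-\cdot)$ has the same law as $G$. This reflection turns $\varphi,\sigma$ into $-\varphi(-\cdot),-\sigma(-\cdot)$, so $b_2=0$. Suppose that $b_1(n)=0$. Then $\varphi_n$ is constant on $\partial\Hh_n$, and by stationarity on almost every parallel hyperplane. Thus $\nabla\varphi_n$ is invariant under tangential translations, and it vanishes by mixing. The corrector equation becomes $\partial_n\Aa=0$. By mixing again, $\Aa$ is deterministic, which is excluded. Hence $b_1>0$. Finally, Rellich's identity shows that $\nabla g$ cannot vanish identically on $\partial U$ for $g\in V\setminus\{0\}$.

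\step2{Proof of (ii).}
Take $a_0=\frac12+\theta\tanh$ with $\theta>0$ small. Take $\Cc_0\in C^\infty_c(B_{1/2})$ radial and nonnegative, with $\Cc(0)=1$. The constants below do not depend on $\theta$. Choose $N\simeq\e^{1-d}$ points $\xi_j\in\partial U$ at mutual distances at least $10\e$, and set
\[x_j^\pm:=\xi_j\pm2\e n(\xi_j),\qquad Z:=\sum_jG(x_j^+)G(x_j^-).\]
Each $G(x_j^-)$ is independent of $G|_U$. So $\E[Z]=\E[\lambda_\e^1Z]=0$, while $\E[Z^2]=N$. Consequently,
\begin{equation}\label{eq:low}
\big\|\lambda_\e^1-\E[\lambda_\e^1]-I_\e\big\|_{\Ld^2(\Omega)}\ge N^{-\frac12}\,|\E[I_\e Z]|.
\end{equation}
Let $D_j^\pm$ be the derivative in the direction $\Cc((\cdot-x_j^\pm)/\e)$. Gaussian integration by parts gives $\E[I_\e Z]=\sum_j\E[D_j^+D_j^-I_\e]$. The two directions have disjoint supports. Differentiating~\eqref{eq:DI} and using duality once more, we obtain, without summation in $j$,
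\begin{equation}\label{eq:DDI}
D_j^+D_j^-I_\e=\int(h_{\alpha\beta}e_\beta+\nabla v_\alpha)\cdot\big(D_j^+\Aa\,\nabla D_j^-\varphi_\alpha+D_j^-\Aa\,\nabla D_j^+\varphi_\alpha\big).
\end{equation}
Let $\Gamma$ be the fundamental solution of $-\triangle$. Energy estimates give $\|(\nabla\varphi,\nabla\sigma)\|_{\Ld^2(\Omega)}\lesssim\theta$ and, in $\Ld^2(\R^d\times\Omega)$,
\[\|\nabla D_j^\pm\varphi_\alpha\|\lesssim\theta\e^{\frac d2},\qquad\|\nabla D_j^\pm\varphi_\alpha-2\nabla\partial_\alpha\Gamma*D_j^\pm\Aa\|\lesssim\theta^2\e^{\frac d2}.\]
By~\eqref{eq:flat} and~\eqref{eq:gradflat},
\[\E\int_U|(\nabla\varphi^\flat,\nabla\sigma^\flat)|^2\lesssim\int_U\min(\theta^2,(\e/\delta)^d)\lesssim\theta\e.\]
Hence~\eqref{eq:v} yields $\E\int_{\{\delta<3\e\}}|\nabla v|^2\lesssim\theta\e+\e_*^2$. By the Cauchy--Schwarz inequality, the terms with $\nabla v$ in~\eqref{eq:DDI} contribute at most $C\theta^2\e(\theta^{1/2}+o(1))$ to $\E[I_\e Z]$, as $\e\downarrow0$.

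In the remaining terms, $h$ vanishes on the support of $D_j^-\Aa$, and it equals $|\nabla g(\xi_j)|^2\,n\otimes n+o(1)$ on that of $D_j^+\Aa$. The fields $D_j^\pm\Aa$ are independent, and their means are radial about $x_j^\pm$. By the mean value property, the contribution of the index $j$ is
\[2\theta^2\e^d\Big(\E[\tanh'G(0)]\int\Cc\Big)^2|\nabla g(\xi_j)|^2\,\partial_n^2\Gamma(4n)+\theta^2\e^d\big(O(\theta)+o(1)\big).\]
Here $\partial_n^2\Gamma(4n)=(d-1)4^{-d}|\partial B_1|^{-1}>0$. For a fixed small $\theta$ and all small $\e$, we conclude that $\E[I_\e Z]\gtrsim\theta^2\e$. The right-hand side of~\eqref{eq:low} is then $\gtrsim\theta^2\e^{(d+1)/2}$.

\step3{Proof of (iii).}
Take $a_0=\frac12+\frac14\tanh$ and $\Cc_0=\ell^{-d}\rho(\cdot/\ell)$. All our constants are uniform in $\ell\ge1$, and $\omega(\e)\simeq\ell\e$ for $\ell\e\le1$. The limit is non-degenerate by Remark~\ref{rem:nondeg}. As $\ell\uparrow\infty$, the variance of $G(0)$ tends to zero. So $\nabla\varphi\to0$ in $\Ld^2(\Omega)$ and $X\to\frac14\Id$ in $\Ld^1(\Omega)$. Interpolating with the moment bounds of Theorem~\ref{th:cor}, we get
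\[\big[K-\tfrac1{16}\Cc\,\Id\otimes\Id\big]_1\le o_\ell(1)\,[\Cc]_\infty.\]
Set $F:=\mathbf 1_U|\nabla g|^2$. By~\eqref{eq:cov},
\begin{multline*}
\operatorname{Var}[\Nc]-\e^{-d}\operatorname{Var}[\lambda_\e^1]\\
=\frac1{32}\int\Cc(y)\,\|F(\cdot+\e y)-F\|_{\Ld^2}^2\,dy+o_\ell(1)\,\ell\e+O(\ell^{\frac12}\e).
\end{multline*}
Since $F$ jumps across $\partial U$, we have $\|F(\cdot+y)-F\|^2_{\Ld^2}\gtrsim|y|$ for $|y|\le1$. The integral is therefore $\gtrsim\ell\e$, and it dominates both errors when $\ell$ is large. Both variances are bounded, and $W_2$ is at least the difference of the standard deviations. This proves the claim.
\end{proof}

\end{document}
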